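# Short proofs of the Li–Zheng Chern class inequalities and of their characterization of hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zheng proved a family of Chern class inequalities for a projective manifold with a very ample line bundle, and showed that equality in the second one characterizes projective spaces and hypersurfaces. We give a short elementary proof. It uses no curvature computation, no osculating or secant variety, and neither the Fulton–Hansen theorem nor Zak's theorem on linear normality. We also prove their other main result, that the Chern numbers of a nef bundle are bounded below by its Euler number. This proof uses hard Lefschetz and an induction on the rank, and no Schur polynomials.

## 1. Introduction

Manifolds are complex, compact and connected unless stated otherwise. Bundles are holomorphic, and cohomology has real coefficients. As in [LZ], Segre classes are defined by $s(E)=c(E^*)^{-1}$, and we write $L$ for $c_1(L)$.

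A real $(k,k)$-form is *nonnegative* if at each point it is a sum of forms $\mathrm i^{k^2}\psi\wedge\bar\psi$ with $\psi$ of type $(k,0)$. Equivalently, it equals $\mathrm i^{k^2}\sum a_{IJ}\,dz^I\wedge d\bar z^J$ with $(a_{IJ})$ positive semidefinite. Wedge products and holomorphic pull-backs of nonnegative forms are nonnegative. We write $\alpha\ge0$ if the class $\alpha$ contains a nonnegative form.

### 1.1 The theorems

Let $L$ be very ample on an $n$-dimensional manifold $M$, and let $M\subset\mathbb P^N$ be the embedding given by $H^0(M,L)$. Then $M$ spans $\mathbb P^N$. Write $c_i=c_i(M)$ and put

$$\sigma_k=\sum_{i=0}^k(-1)^i\binom{n+k}{k-i}s_i(M)\,L^{k-i}.$$

Thus

$$\sigma_1=(n+1)L-c_1,\qquad \sigma_2=\tfrac12(n+2)(n+1)L^2-(n+2)Lc_1+c_1^2-c_2 .$$

**Theorem A** ([LZ, Theorems 2.1, 2.2, 2.4]).

1. *For every $k\ge1$ we have $\sigma_k\ge0$. Equality holds if $(M,L)=(\mathbb P^n,\mathcal O(1))$ or $k>\min\{n,N-n\}$.*
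2. *Let $n\ge2$. Then $\sigma_2=0$ if and only if $(M,L)=(\mathbb P^n,\mathcal O(1))$, or $N=n+1$ and $M$ is a hypersurface of degree $L^n$.*
3. *Let $n\ge 2$. Then*
$$\int_M\Big[\tfrac{n(n+1)}2L^2-nc_1L+c_2\Big]\big[(n+1)L-c_1\big]^{n-2}\le\int_M\big[(n+1)L-c_1\big]^n .$$

The hypothesis $n\ge2$ in (2) is implicit in the statement in [LZ] and is used in their proof. It is necessary, because $\sigma_2=0$ on every curve.

For a partition $\lambda$, put $c_\lambda(E)=\prod_jc_{\lambda_j}(E)$.

**Theorem B** ([LZ, Theorem 2.8]). *Let $E$ be a nef vector bundle on an $n$-dimensional Kähler manifold $(X,\omega)$. For $1\le k\le n$ and every partition $\lambda$ of $k$,*

$$\int_Xc_\lambda(E)\,[\omega]^{n-k}\ \ge\ \int_Xc_k(E)\,[\omega]^{n-k}\ \ge\ 0 .$$

These are all four theorems listed as main results in [LZ].

### 1.2 The best previously known proofs

**Theorem A.** Li and Zheng deduce (1) and (3) from Li's results [L1] on bundles that are nonnegative in the sense of Bott and Chern. The hard part is (2), which they prove in four steps:

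- They compute the second Segre form from a curvature matrix.
- A case analysis shows that the Hessians of the local equations of $M$ are proportional.
- Osculating spaces then bound the dimension of the tangent variety by $n+1$.
- The Fulton–Hansen theorem [FH] identifies the tangent and secant varieties, and Zak's theorem on linear normality [Z] finishes the proof.

Known tools shorten this. The link between $\sigma_k$ and the tangent variety is classical (see [J], and [HR] for Severi's *ceti*), and it can replace the first three steps. Kanazawa [K, §2] argues this way for the analogous case $n=k=3$, again ending with Fulton–Hansen and Zak. For $k=2$, Zak's theorem can also be replaced by the classical fact that a secant variety of dimension $n+1$ is linear. The resulting proof is the shortest I know how to assemble from the literature, and it still rests on the Fulton–Hansen connectedness theorem.

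For surfaces, Cartisano and Patel [CP] prove the stronger bound $\int_M\sigma_2\ge2N-6$ on the number of pinch points of a general projection.

**Theorem B.** The proof in [LZ] writes $c_\lambda-c_k$ as a nonnegative combination of Schur polynomials; see [L2] for a combinatorial refinement. It then quotes the Kähler version [DPS, Theorem 2.5] of the Fulton–Lazarsfeld positivity theorem [FL], which contains the difficulty. The proofs of that theorem in [FL], [DPS] and [RT] pass through singular cones in vector bundles. The recent proof of Larson and Stapledon [LS], which gives much more, uses the higher Hodge–Riemann relations and results of Cattani–Kaplan–Schmid and Kashiwara–Kawai.

### 1.3 What is new

Theorems A and B are due to Li and Zheng. The contribution here consists of two arguments, which to my knowledge are new.

- **Proposition 3** shows directly that a tangent variety of dimension at most $n+1$ is linear, because any two of its points lie in a common tangent space. This reduces Theorem A(2) to the theorem on dimensions of fibres and the fact that a line bundle of negative degree on a curve has no nonzero sections.
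- **Proposition 5** shows, by induction on the rank, that $c_\lambda(E)-c_k(E)$ is the push-forward of the top Chern class of one nef bundle on a smooth manifold. This removes Schur polynomials, the Littlewood–Richardson rule and the Fulton–Lazarsfeld theorem from the proof of Theorem B.

The auxiliary Lemmas 1, 2 and 4 are known in substance. We prove them in full, so that no part of the difficulty is left in a citation.

### 1.4 Standard formulas

For a bundle $V$ of rank $r$, let $\pi:\mathbb P(V)\to X$ be the bundle of lines in $V$, and let $h=c_1(\mathcal O(1))$. We omit pull-back symbols on cohomology classes. We use the following formulas [F, §§3.1–3.2]:

$$\sum_{i=0}^rc_i(V)h^{r-i}=0,\qquad \pi_*h^j=0\quad(0\le j<r-1),\qquad \pi_*h^{r-1+k}=s_k(V^*), \tag{1}$$

$$s_k(V\otimes L)=\sum_{i=0}^k\binom{r-1+k}{k-i}s_i(V)\,L^{k-i}. \tag{2}$$

## 2. The inequalities of Theorem A

Let $\widehat M\subset\mathbb C^{N+1}\setminus\{0\}$ be the cone over $M$. It is a connected noncompact manifold of dimension $n+1$. For $x\in M$, let $S_x\subset\mathbb C^{N+1}$ be the tangent space of $\widehat M$ at any point over $x$. Then $\mathbb T_x=\mathbb P(S_x)$ is the projective tangent space of $M$ at $x$. The spaces $S_x$ form a bundle $S$ with Euler sequence

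$$0\to L^{-1}\to S\to TM\otimes L^{-1}\to0 .$$

The manifold

$$P=\mathbb P(S)=\{(x,y)\in M\times\mathbb P^N: y\in\mathbb T_x\}$$

has dimension $2n$. Let $\pi:P\to M$ and $\tau:P\to\mathbb P^N$ be the projections. The *tangent variety*

$$T=\tau(P)=\bigcup_{x\in M}\mathbb T_x$$

is closed and irreducible, and it contains $M$.

We represent Segre classes by fibre integrals, as in [G].

**Lemma 1.** *For every $k\ge1$ we have $\sigma_k\ge0$. Moreover, $\sigma_k=0$ if and only if $\dim T<n+k$.*

*Proof.* Let $\theta$ be the Fubini–Study form in the hyperplane class of $\mathbb P^N$. Then $\tau^*\theta$ represents $h$. By (1), the Euler sequence and (2),

$$\pi_*h^{n+k}=s_k(S^*)=s_k\big((\mathcal O\oplus T^*M)\otimes L\big)=\sigma_k .$$

So $\sigma_k$ is represented by the fibre integral $\varphi_k=\pi_*(\tau^*\theta^{n+k})$.

Trivialize $P$ locally over $M$. Take coordinates $z$ on $M$ and affine coordinates $w$ on the fibre, and put $dw=dw^1\wedge\dots\wedge dw^n$. The terms of $\tau^*\theta^{n+k}$ that contribute to the fibre integral are

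$$\mathrm i^{k^2}\sum_{|I|=|J|=k}a_{IJ}(z,w)\,dz^I\wedge d\bar z^J\wedge \mathrm i^{n^2}dw\wedge d\bar w .$$

The matrix $(a_{IJ})$ is a principal submatrix of the matrix of the nonnegative form $\tau^*\theta^{n+k}$. It is therefore positive semidefinite, and so is its integral over $w$. Hence $\varphi_k$ is nonnegative.

If $\dim T<n+k$, then $\tau^*\theta^{n+k}=0$, and so $\sigma_k=0$.

Suppose $\dim T\ge n+k$, which forces $k\le n$. At a general point of $P$, the map $d\tau$ has rank at least $n+k$. It is injective on the span of the vectors $\partial/\partial w^j$, because $\tau$ embeds each fibre of $\pi$. So we can add $k$ vectors $\partial/\partial z^i$, $i\in I$, and keep $d\tau$ injective on the span. Then $a_{II}>0$ at this point, so $\varphi_k$ is not identically zero.

In a unitary coframe, $\varphi_k\wedge\theta^{n-k}$ is the volume form times a positive multiple of the trace of the matrix of $\varphi_k$. Hence $\int_M\sigma_kL^{n-k}>0$, and $\sigma_k\neq0$. ∎

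**Proof of Theorem A(1).** Apply Lemma 1 and the bound $\dim T\le\min\{2n,N\}$. For $(\mathbb P^n,\mathcal O(1))$ we have $N=n$. ∎

**Proof of Theorem A(3).** The first bracket equals $\sigma_1^2-\sigma_2$. So the right side minus the left side is

$$\int_M\sigma_2\,\sigma_1^{n-2}=\int_M\varphi_2\wedge\varphi_1^{n-2}\ge0 .\qquad∎$$

*Remark.* One may ask for a decomposition $\varphi_k=\mathrm i^{k^2}\sum\psi_j\wedge\bar\psi_j$ with finitely many smooth global forms $\psi_j$. This also holds. The form $\varphi_k$ is the pull-back, under $x\mapsto S_x$, of the same fibre integral on the Grassmannian, where it is $U(N+1)$-invariant. There, local sections of the group action carry a decomposition at one point to smooth local decompositions. A partition of unity $\sum\chi_a^2=1$ patches these together.

## 3. The equality case

The next lemma is the finiteness of the Gauss map ([Z, Ch. I, Corollary 2.8]; see also [E]). It is usually derived from Zak's theorem on tangencies. We prove it directly, by the familiar device of viewing Taylor coefficients as sections of negative line bundles.

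**Lemma 2.** *Suppose $\mathbb T_x$ is the same linear space $\Lambda$ for all $x$ on a closed irreducible curve $C\subset M$. Then $M=\Lambda$.*

*Proof.* Choose coordinates with $\Lambda=\{z_{n+1}=\dots=z_N=0\}$. Let $U\subset\widehat M$ be the open set on which $z_0,\dots,z_n$ are local coordinates. It is invariant under scaling, and it contains the punctured cone $\widehat C$ over $C$. The vector fields $\partial/\partial z_0,\dots,\partial/\partial z_n$ are defined on all of $U$.

Fix $j>n$ and put $f=z_j|_{\widehat M}$. For a multi-index $\alpha$, the derivative $\partial^\alpha f$ is holomorphic on $U$ and homogeneous of degree $1-|\alpha|$. It vanishes on $\widehat C$ for every $\alpha$:

- If $|\alpha|\le1$, this is because $x\in\mathbb T_x=\Lambda$ for $x\in C$.
- If $|\alpha|\ge2$, its restriction to $\widehat C$ is a section of $L^{1-|\alpha|}|_C$, which has negative degree.

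So the Taylor series of $f$ at a point of $\widehat C$ is zero. Since $\widehat M$ is connected, $f=0$. Thus $M\subset\Lambda$, and both have dimension $n$. ∎

**Proposition 3.** *If $n\ge2$ and $\dim T\le n+1$, then $T$ is a linear space.*

*Proof.* We may assume that $M$ is not linear. Let $y,y'$ be distinct points of $T$.

Every fibre of the surjection $\tau:P\to T$ has dimension at least $2n-(n+1)\ge1$. So there is a closed irreducible curve $C\subset M$ such that $y\in\mathbb T_x$ for all $x\in C$. The set

$$\tau(\pi^{-1}C)=\bigcup_{x\in C}\mathbb T_x\ \subset\ T$$

is closed and irreducible. By Lemma 2 it contains two distinct $n$-planes. Its dimension is therefore at least $n+1$, so it is all of $T$.

In particular, $y'\in\mathbb T_x$ for some $x\in C$. This $\mathbb T_x$ also contains $y$, so the line through $y$ and $y'$ lies in $T$. Hence $T$ is linear. ∎

**Proof of Theorem A(2).** The two alternatives in the statement are the cases $N=n$ and $N=n+1$. In both, $\sigma_2=0$ by part (1).

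Conversely, let $\sigma_2=0$. By Lemma 1 and Proposition 3, $T$ is a linear space of dimension at most $n+1$. It contains $M$, which spans $\mathbb P^N$. Hence $N\le n+1$. ∎

## 4. Proof of Theorem B

This section is independent of Sections 2 and 3.

A $(1,1)$-class on a Kähler manifold is *nef* if it is a limit of Kähler classes. A bundle $F$ is *nef* if the class $h$ on $\mathbb P(F^*)$ is nef. We use three standard facts.

- Trivial bundles are nef. So are pull-backs, quotients and direct sums of nef bundles [DPS, §1].
- If $\eta$ is a Kähler class on the base of a projective bundle, then $\eta+\varepsilon h$ is Kähler for small $\varepsilon>0$.
- (Hard Lefschetz.) On a Kähler manifold of complex dimension $m$, multiplication by a Kähler class is an isomorphism $H^{m-1}\to H^{m+1}$.

Write $e(F)$ for the top Chern class of $F$. The argument in the next lemma is that of Bloch and Gieseker [BG]; compare [DPS, §2].

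**Lemma 4.** *Let $Y$ be a Kähler manifold of dimension $d\ge1$, let $F$ be a nef bundle of rank $f\le d$, and let $\eta$ be a nef class. Then $\int_Ye(F)\,\eta^{d-f}\ge0$.*

*Proof.* By continuity we may assume that $\eta$ is Kähler. Let $Z=\mathbb P\big((F\oplus\mathcal O^{d-f})^*\big)$, which has dimension $2d-1$. Fix $t>0$. The class

$$h+t\eta=(1-\varepsilon)h+(\varepsilon h+t\eta)$$

is Kähler, since for small $\varepsilon>0$ it is the sum of a nef class and a Kähler class.

Put $g(u)=\sum_{i=0}^f(-1)^ic_i(F)u^{d-i}$, so that $g(h)=0$ by (1). Polynomial division gives

$$g(u)=(u+t\eta)\,q(u)+g(-t\eta),$$

with $q$ monic of degree $d-1$. The class $q(h)\in H^{2d-2}(Z)$ is nonzero, because its push-forward to $Y$ is $1$. By hard Lefschetz,

$$g(-t\eta)=-(h+t\eta)\,q(h)\ne0 .$$

So $g(-t\eta)$ is a nonzero class of top degree on $Y$. Hence the polynomial

$$b(t)=(-1)^dt^{f-d}\int_Yg(-t\eta)=\sum_{i=0}^ft^{f-i}\int_Yc_i(F)\,\eta^{d-i}$$

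has no positive root. Its leading coefficient $\int_Y\eta^d$ is positive. Therefore $b(0)\ge0$, which is the claim. ∎

Call a class on a Kähler manifold $X$ an *Euler image* if it equals $p_*e(F)$, where $p:Y\to X$ is a tower of projective bundles (possibly the identity) and $F$ is nef on $Y$. Euler images have three properties.

**(a)** If $\alpha\in H^{2k}(X)$ is an Euler image and $1\le k\le n=\dim X$, then $\int_X\alpha\,[\omega]^{n-k}\ge0$. This is Lemma 4 with $\eta=p^*[\omega]$.

**(b)** A product of Euler images is an Euler image. Indeed, by Fubini's theorem, $p_{1*}e(F_1)\cdot p_{2*}e(F_2)$ is the push-forward of $e(F_1\oplus F_2)$ from the tower $Y_1\times_XY_2$.

**(c)** The push-forward of an Euler image along a projective bundle is an Euler image. This is immediate from the definition.

By (a), Theorem B follows from the next proposition.

**Proposition 5.** *Let $E$ be a nef bundle on a Kähler manifold $X$, and let $\lambda$ be a partition of $k\ge1$. Then $c_k(E)$ and $D_\lambda(E):=c_\lambda(E)-c_k(E)$ are Euler images.*

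*Proof.* Let $r$ be the rank of $E$. For $r\ge2$, consider $\pi:\mathbb P(E)\to X$ and the bundle $Q=\pi^*E/\mathcal O(-1)$, which is nef of rank $r-1$. The identity $c(Q)(1-h)=c(E)$ gives

$$c_j(Q)=c_j(E)+c_{j-1}(E)h+\dots+h^j\quad(j\ge0),\qquad h\,e(Q)=-c_r(E). \tag{3}$$

By (1) and (3), we have $\pi_*e(Q)=1$, and

$$\pi_*\big(h^ie(Q)\big)=-c_r(E)\,\pi_*h^{i-1}=0\qquad(1\le i\le r-1).$$

So for any classes $a_i$ on $X$,

$$\pi_*\big((a_0+a_1h+\dots+a_{r-1}h^{r-1})\,e(Q)\big)=a_0 . \tag{4}$$

We now use induction on $r$ twice, each time for all pairs $(X,E)$ at once.

*The class $c_k(E)$.* If $r<k$, it is $0=e(\mathcal O^k)$. If $r=k$, it is $e(E)$. If $r>k$, then (3) and (4) give

$$c_k(E)=\pi_*\big(c_k(Q)\,e(Q)\big).$$

This is an Euler image by induction, (b) and (c). By (b), every product $c_\lambda(E)$ is then an Euler image as well.

*The class $D_\lambda(E)$.* It is zero for $k=1$, so let $k\ge2$. If $r<k$, it equals $c_\lambda(E)$, which has just been treated.

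Let $r\ge k$. By (3), both $c_\lambda(Q)$ and $c_k(Q)$ are monic polynomials of degree $k$ in $h$. Their difference has degree at most $k-1\le r-1$, and its constant term is $D_\lambda(E)$. So (4) gives

$$D_\lambda(E)=\pi_*\big(D_\lambda(Q)\,e(Q)\big).$$

This is an Euler image by induction, (b) and (c). ∎

*Remark (Schur positivity).* The same induction reproves the inequalities from [DPS] that are quoted in [LZ]. Let $\mu$ be a partition with $\ell$ parts, and let $S_\mu=\det(c_{\mu_i-i+j})_{1\le i,j\le\ell}$.

- If $r<\mu_1$, then $S_\mu(E)=0$.
- If $r=\mu_1$, expansion along the first row gives $S_\mu(E)=e(E)\,S_{(\mu_2,\dots,\mu_\ell)}(E)$.
- If $r>\mu_1$, consider the determinant $S_\mu(Q)$. Subtract $h$ times column $j-1$ from column $j$, for $j=\ell,\dots,2$. This replaces $Q$ by $E$ in every column except the first. So $S_\mu(Q)$ has degree at most $\mu_1$ in $h$, and (4) gives $S_\mu(E)=\pi_*\big(S_\mu(Q)\,e(Q)\big)$.

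By induction on $r+\ell$, the class $S_\mu(E)$ is an Euler image, and (a) applies. Push-forward formulas of this type are classical [JLP]. A related induction, on fibre products of $\mathbb P(E^*)$, appears in [LS].
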